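\documentclass{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The connectivity threshold for rigidity in $\ell_p$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an integer $p\geq 3$, we prove that every $(2d+O(\sqrt d))$-connected
graph is rigid in the $d$-dimensional space $\ell_p^d$. The leading term is
optimal, and contrasts with the Euclidean threshold $d(d+1)$. We also prove
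that every graph with $3d+2$ edge-disjoint spanning trees is rigid in
$\ell_p^d$; Kitson and Power have conjectured that $d$ trees suffice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The goal}
Let $G=(V,E)$ be a finite simple graph, let $p\geq 3$ be an integer, and let
$\ell_p^d$ be $\RR^d$ with the $p$-norm. We write $[d]:=\{1,\ldots,d\}$. An
{\em infinitesimal flex} of a placement $x\in(\RR^d)^V$ is a vector
$u\in(\RR^d)^V$ that preserves all edge lengths to first order:
\begin{equation}\label{eq:Real}
\sum_{l=1}^d \sgn(x_{vl}-x_{wl})\,|x_{vl}-x_{wl}|^{p-1}(u_{vl}-u_{wl})=0
\qquad\text{for all } vw\in E.
\end{equation}
The {\em translations}, for which $u_v$ does not depend on $v$, are always
solutions. The graph is {\em rigid in $\ell_p^d$} if it has a placement
with no other solutions.

We ask how much vertex connectivity is needed to force rigidity. In
Euclidean space of dimension $d\geq2$ the answer is $d(d+1)$. This was proved
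for $d=2$ and conjectured in general by Lov\'asz and Yemini \cite{LY82}, and
proved in general by Vill\'anyi \cite{Vil25}. We will show that in $\ell_p^d$
the answer is $(2+o(1))d$, uniformly in $p$. We will also show that
edge connectivity linear in $d$ is enough.

\subsection{The generic flex space of $G$}
Set $q:=p-1\geq 2$. From now on the $x_{vl}$ are indeterminates, and
$F\subseteq \QQ(x)^{V\times[d]}$ is the solution space of the linear system
\begin{equation}\label{eq:Flex}
\sum_{l=1}^d (x_{vl}-x_{wl})^{q}(u_{vl}-u_{wl})=0
\qquad\text{for all } vw\in E.
\end{equation}
For even $p$, the systems \eqref{eq:Real} and \eqref{eq:Flex} agree at every
real placement. For odd $p$, they agree up to the signs of the equations on
the nonempty open set where all $d$ coordinates order $V$ in the same way. In
both cases, $G$ is rigid in $\ell_p^d$ as soon as $F$ consists of
translations only.

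\subsection{Main results}

Our first result determines the connectivity threshold up to a term of lower
order. We have not tried to optimise the constant in that term.

\begin{thm}\label{thm:Main}
Let $p\geq3$ and $d\geq1$ be integers. Every graph of vertex connectivity at
least $2d+340\sqrt d$ is rigid in $\ell_p^d$.
\end{thm}

\begin{example}
A rigid graph has at least $d(|V|-1)$ edges. For $d\geq2$, the complete
bipartite graph $K_{2d-1,2d-1}$ has only $(2d-1)^2<d(4d-3)$ edges, so it is
not rigid. As it is $(2d-1)$-connected, the threshold is at least $2d$.
\end{example}

The second result makes no assumption on vertex connectivity. It has no
Euclidean counterpart for $d\geq2$, since there a framework can turn about a
cut vertex.

\begin{thm}\label{thm:Trees}
Let $p\geq3$ and $d\geq1$ be integers. Every graph with $3d+2$ edge-disjoint
spanning trees is rigid in $\ell_p^d$. In particular, so is every
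$(6d+4)$-edge-connected graph.
\end{thm}

The last sentence follows because a $2k$-edge-connected graph has $k$
edge-disjoint spanning trees \cite{NW61,Tut61}.

A placement is {\em generic} if its coordinates are algebraically independent
over $\QQ$, and {\em globally rigid} if its edge lengths determine it up to an
isometry of $\ell_p^d$.

\begin{cor}
Let $p\geq4$ be even. Assume that $G$ has vertex connectivity at least
$2d+2+340\sqrt{d+1}$, or that $G$ is $2$-connected and has $3d+5$
edge-disjoint spanning trees. Then every generic placement of $G$ in
$\ell_p^d$ is globally rigid.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:Main} or~\ref{thm:Trees}, $G$ is rigid in $\ell_p^{d+1}$.
Sugiyama and Tanigawa \cite{ST24} prove, for even $p\geq4$, that all generic
placements in $\ell_p^d$ of a $2$-connected graph with this property are
globally rigid.
\end{proof}

\subsection{A tree-packing conjecture}

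Both theorems are predicted by the following conjecture of Kitson and Power
\cite[Remark 3.16]{KP14}.

\begin{conjecture}\label{conj:KP}
Let $1<p<\infty$ and $p\neq2$. A graph is rigid in $\ell_p^d$ if and only if
it has $d$ edge-disjoint spanning trees.
\end{conjecture}

Necessity and the case $d=2$ are proved in \cite{KP14}, and the case $d=1$ is
immediate. Dewar \cite{Dew20} extended the planar result to all non-Euclidean
normed planes and derived connectivity conditions from it. In higher
dimension, Dewar, Kitson and Nixon \cite{DKN22} showed that a union of $d$
forests imposes independent constraints if it has at most $2d$ vertices, or
if it satisfies degree conditions that include maximum degree at most $d+2$.
They also treated triangulations of the projective plane for $d=3$. For fixed
$d$ and even $p$, the rigidity threshold of random graphs is determined in
\cite{ST24}. We know of no earlier connectivity or tree-packing condition that
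is linear in $d$ and forces rigidity in, say, $\ell_4^d$.

We do not prove Conjecture~\ref{conj:KP}. For integer $p$,
Theorem~\ref{thm:Trees} establishes it up to a factor $3+o(1)$ in the number
of trees, and Theorem~\ref{thm:Main} establishes the connectivity threshold
$2d$ that it predicts up to an additive $O(\sqrt d)$.

\subsection{Counting the parameters of a flex}

Both proofs count, one vertex at a time, the parameters needed to describe a
placement together with a general flex. Consider a new vertex with $b$ earlier
neighbours, where $d\leq b\leq 2d$, none of which moves with the same velocity
as the vertex itself. Its position and velocity clearly satisfy $d$
independent conditions. The main point is that they satisfy at least
$d+\lfloor (b-d)/3\rfloor$.

To see this, we differentiate the edge equations twice at a general point,
which constrains the coordinatewise products of tangent vectors. A step of
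this kind is used in \cite{DEP24} for amoebas of linear spaces. We then
produce many products by multiplying vectors whose supports overlap little.
This is Castelnuovo's argument, familiar from web geometry \cite{CG78} and
from products of codes \cite{MZ15}. To add up the local estimates we use
maximum adjacency orderings, as in \cite{NI92}, and random orderings, as in
\cite{Vil25}.

\subsection{Organisation of this paper}

Section~\ref{sec:Local} contains the local estimate. We deduce
Theorem~\ref{thm:Trees} from it in Section~\ref{sec:Trees}. In
Section~\ref{sec:Main} we combine it with a degeneration of the system
\eqref{eq:Flex} to obtain Theorem~\ref{thm:Main}.

\section{The cost of adding a vertex}\label{sec:Local}

\subsection{A general flex}

The standard bilinear form on $\QQ(x)^{V\times[d]}$ has no nonzero isotropic
vectors, so there is an orthogonal projection $\pi$ onto $F$. Let $s=(s_{vl})$
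be a second array of indeterminates, and put
\[ K:=\QQ(x,s),\qquad u:=\pi(s)\in K^{V\times[d]}. \]
Then $u$ satisfies \eqref{eq:Flex}.

The symmetric group $S_d$ acts on $K$ by permuting the second index of $x$ and
$s$. For $\sigma\in S_d$, consider the semilinear map $f\mapsto f'$ on
$K^{V\times[d]}$ given by $f'_{v,\sigma(l)}=\sigma(f_{vl})$. It preserves $F$
and $F^\perp$, and it fixes $s$. Hence it fixes $u$, that is,
\begin{equation}\label{eq:Equivariant}
\sigma(u_{vl})=u_{v,\sigma(l)}.
\end{equation}

We partition $V$ into {\em classes}, where $v$ and $w$ lie in the same class
if $u_v=u_w$. If there is only one class, then $F$ consists of translations
and $G$ is rigid. If $v$ and $w$ lie in different classes, then by
\eqref{eq:Equivariant} we have $u_{vl}\neq u_{wl}$ for {\em every} $l$.

For $A\subseteq V$, let $L_A$ be the subfield of $K$ generated by the entries
of $x_v$ and $u_v$ for $v\in A$. For disjoint $A,B\subseteq V$ define
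\[ \cost(B\mid A):=\trdeg(L_{A\cup B}/L_A)-d|B|. \]
Costs add up when a set is built in several steps.

\begin{lm}\label{lm:Total}
If $A$ meets at least two classes, then $\cost(A\mid\emptyset)\geq d+1$.
\end{lm}

\begin{proof}
Let $F_A$ be the projection of $F$ to the coordinates in $A\times[d]$. It
contains the translations and, by assumption, some other vector. So
$\dim F_A\geq d+1$. The tuple $(u_v)_{v\in A}$ is the image of $s$ under a
$\QQ(x)$-linear map of rank $\dim F_A$. It therefore has transcendence degree
$\dim F_A$ over $\QQ(x)$, and at least that over $\QQ(x_v:v\in A)$.
\end{proof}

We will use repeatedly that evaluating $b$ linearly independent polynomials at
$n$ independent generic points gives a matrix of rank $\min\{b,n\}$. The first
instance already fails for $p=2$.

\begin{lm}\label{lm:Powers}
For any $b$ distinct edges $vw$, the $b\times d$ matrix with entries
$(x_{vl}-x_{wl})^q$ has rank $\min\{b,d\}$.
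\end{lm}

\begin{proof}
The polynomials $(y_v-y_w)^q$ are linearly independent, since the monomial
$y_v^{q-1}y_w$ occurs only in the one that belongs to the edge $vw$.
\end{proof}

\subsection{Derivatives at a vertex}\label{ssec:Setting}

We fix the following data until the end of \S\ref{ssec:General}. Let $v$ be a
vertex, and write $z:=x_v$ and $t:=u_v$. Let $w_1,\ldots,w_D$ be distinct
neighbours of $v$ outside its class. Let $L$ be an $S_d$-stable subfield of
$K$ that contains the entries of all $x_{w_j}$ and $u_{w_j}$. Define
$X_l,U_l\in K^D$ by
\[ X_{jl}:=z_l-x_{w_jl},\qquad U_{jl}:=t_l-u_{w_jl}. \]
The $dD$ elements $X_{jl}$ are algebraically independent over $\QQ$, and all
$U_{jl}$ are nonzero. Products and powers of vectors are taken entrywise, so
that the edge equations read
\begin{equation}\label{eq:Star}
\sum_{l=1}^d X_l^qU_l=0.
\end{equation}

Let $\Der_L(K)$ be the $K$-vector space of derivations of $K$ that vanish on
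$L$, and set
\[ C:=\{(\partial z_l,\partial t_l)_{l\in[d]} \mid \partial\in\Der_L(K)\}
\subseteq (K^2)^d. \]
Since the characteristic is zero, $\dim C=\trdeg(L(z,t)/L)$. We write the
elements of $C$ as $(\zeta_l,\tau_l)_l$ and call the factors $K^2$ {\em
blocks}.

For $S\subseteq[d]$, let $C_S$ consist of the elements of $C$ that vanish in
all blocks outside $S$. Conjugation by $\sigma\in S_d$ preserves $\Der_L(K)$,
and by \eqref{eq:Equivariant} it induces a semilinear bijection
$C_S\to C_{\sigma(S)}$. So $\dim C_S$ depends only on $|S|$. For $l\in S$, the
projection of $C_S$ to block $l$ has dimension
$\dim C_S-\dim C_{S\setminus\{l\}}$, and we denote this number by $e_{|S|}$.
The projection grows with $S$, so
\begin{equation}\label{eq:Increments}
0\leq e_1\leq\cdots\leq e_d\leq2
\qquad\text{and}\qquad e_1+\cdots+e_d=\dim C.
\end{equation}

\subsection{The separated case}

We first treat the case where, relative to $L$, each $t_l$ depends on $z_l$
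alone.

\begin{lm}\label{lm:Separated}
Assume that there are $\mu_1,\ldots,\mu_d\in K$ such that
$\tau_l=\mu_l\zeta_l$ holds on $C$ for all $l$. Write $\dim C=d-c$, and assume
that $3c<d$. Then $D\leq 3c+2$. If all $\mu_l$ are zero, then $D\leq3c$.
\end{lm}

\begin{proof}
All $e_i$ are at most $1$, so by \eqref{eq:Increments} we have $e_i=1$
precisely for $i\geq c+1$. In particular, no $\zeta_l$ vanishes identically on
$C$. For $\partial,\partial'\in\Der_L(K)$, the assumption applies to
$\partial$, to $\partial'$ and to their commutator. This gives
$\partial\mu_l\cdot\partial'z_l=\partial'\mu_l\cdot\partial z_l$. Hence there
is a $\nu_l\in K$ with $\partial\mu_l=\nu_l\,\partial z_l$ for all $\partial$.
Put
\[
a_l:=qX_l^{q-1}U_l+\mu_lX_l^q,\qquad
a_l':=q(q-1)X_l^{q-2}U_l+2q\mu_lX_l^{q-1}+\nu_lX_l^q.
\]
Then $\partial(X_l^qU_l)=(\partial z_l)a_l$ and
$\partial a_l=(\partial z_l)a_l'$.

Differentiating \eqref{eq:Star} gives $\sum_l\zeta_la_l=0$ for all $\zeta$ in
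a space of dimension $d-c$. So the span $W$ of $a_1,\ldots,a_d$ has dimension
at most $c$. Differentiating once more gives
\[ \sum_l\zeta_l\zeta_l'\,a_l'\in W \]
for any two elements of $C$. Fix $l$. Since $2c+1\leq d$, there are sets
$S,S'$ of size $c+1$ with $S\cap S'=\{l\}$. Taking elements of $C_S$ and
$C_{S'}$ that are nonzero in block $l$, we find that $a_l'\in W$.

Eliminating $U_l$ from the definitions of $a_l$ and $a_l'$ shows that $X_{jl}$
is a root of
\[ \nu_lT^{q+1}+(q+1)\mu_lT^q-a'_{jl}T+(q-1)a_{jl}. \]
This polynomial is nonzero: its four exponents are distinct, and if $\mu_l=0$,
then $a_{jl}=qX_{jl}^{q-1}U_{jl}\neq0$. Choose a basis of $W$. The
coefficients of all these polynomials lie in the field generated by the
entries of the basis vectors, the coordinates of the $a_l$ and $a_l'$ in that
basis, and the $\mu_l$ and $\nu_l$. As the $X_{jl}$ are algebraically
independent, it follows that
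\[ dD\leq cD+2cd+2d. \]
Since $d-c>2d/3$, we obtain $D<3c+3$. If all $\mu_l$ vanish, then so do all
$\nu_l$. The term $2d$ can then be omitted, and $D\leq3c$.
\end{proof}

\begin{cor}\label{cor:Pinned}
If $L$ contains the entries of $t$, then
$\trdeg(L(z)/L)\leq d-\lceil\min\{D,d\}/3\rceil$.
\end{cor}

\begin{proof}
Here all $\tau_l$ vanish on $C$. If $\dim C=d-c$, then either $3c\geq d$, or
$3c\geq D$ by Lemma~\ref{lm:Separated}.
\end{proof}

\subsection{The general case}\label{ssec:General}

We now allow $D'$ further distinct edges $v'w'$, where $v'\neq v$ lies in the
class of $v$ and $w'$ does not. For each of them we require that $L$ contains
the entries of $x_{v'}$, $x_{w'}$ and $u_{w'}$. Put $b:=D+D'$.

\begin{prop}\label{prop:Free}
Assume that $d\leq b\leq2d$, and that either $D'=0$ or $D,D'\leq d$. Then
\[ \trdeg(L(z,t)/L)\leq d-\lfloor(b-d)/3\rfloor. \]
\end{prop}

\begin{proof}
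Extend $X_l$ and $U_l$ to vectors in $K^b$ by the entries $x_{v'l}-x_{w'l}$
and $t_l-u_{w'l}$. Since $u_{v'}=t$, equation \eqref{eq:Star} still holds. Let
$\chi\in K^b$ be the indicator vector of the first $D$ positions.

We claim that the $2d$ vectors $X_l^q$ and $\chi X_l^{q-1}$ span $K^b$. If
$D'=0$, they are the values of $2d$ distinct monomials at $b\leq2d$
independent generic points. If $D,D'\leq d$, then in the same way the
$\chi X_l^{q-1}$ span $K^D\times\{0\}$, while by Lemma~\ref{lm:Powers} the
$X_l^q$ span the quotient $K^{D'}$. This proves the claim.

Differentiating \eqref{eq:Star} shows that every element of $C$ satisfies
\begin{equation}\label{eq:First}
\sum_l\bigl(q\zeta_l\,\chi X_l^{q-1}U_l+\tau_lX_l^q\bigr)=0.
\end{equation}
The vectors $X_l^q$ are linearly independent by Lemma~\ref{lm:Powers}, so an
element of $C$ is determined by its part $\zeta$. Hence $\dim C=d-c$ with
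$c\geq0$. We have to show that $b-d\leq3c+2$. This is clear if $3c\geq d$, so
assume that $3c<d$. In particular, $C\neq0$ and $e_d\geq1$.

Suppose first that $e_d=1$. Some $\zeta_l$ is not identically zero on $C$, and
by symmetry this holds for every $l$. So the projection of $C$ to block $l$ is
a line $\tau_l=\mu_l\zeta_l$. Lemma~\ref{lm:Separated} now gives
$b-d\leq D\leq3c+2$.

Suppose next that $e_d=2$. Let $\Lambda\subseteq K^b$ be the annihilator of
the $2d$ vectors $\chi X_l^{q-1}U_l$ and $X_l^q$. By \eqref{eq:First} these
vectors span a space of dimension at most $2d-\dim C=d+c$, so
\begin{equation}\label{eq:Lambda}
\dim\Lambda\geq b-d-c.
\end{equation}
For $\lambda\in\Lambda$ put
$g_l:=(q-1)\langle\lambda,\chi X_l^{q-2}U_l\rangle$ and
$h_l:=\langle\lambda,\chi X_l^{q-1}\rangle$. Apply a second derivation to
\eqref{eq:First}, and then pair the result with $\lambda$. The terms in which
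$\zeta_l$ or $\tau_l$ is differentiated drop out, and we obtain
\begin{equation}\label{eq:Second}
\sum_l\bigl(g_l\zeta_l\zeta_l'+h_l(\zeta_l\tau_l'+\tau_l\zeta_l')\bigr)=0
\end{equation}
for any two elements $(\zeta,\tau)$ and $(\zeta',\tau')$ of $C$.

Let $i_1$ be the least $i$ with $e_i\geq1$, and $i_2$ the least $i$ with
$e_i=2$. By \eqref{eq:Increments} we have $(d-i_1+1)+(d-i_2+1)=d-c$. So
$i_1+i_2=d+c+2$, and both $i_1$ and $i_2$ are at least $c+2$. Fix a set
$O\subseteq[d]$ of size $c+1$, and suppose that $\lambda\in\Lambda$ satisfies
$g_l=h_l=0$ for all $l\in O$. Given $l\notin O$, choose sets $S_1,S_2$ of
sizes $i_1,i_2$ with $S_1\cap S_2=O\cup\{l\}$. Take $(\zeta,\tau)\in C_{S_1}$
nonzero in block $l$, and let $(\zeta',\tau')$ run through $C_{S_2}$. Only
block $l$ contributes to \eqref{eq:Second}, and $(\zeta_l',\tau_l')$ runs
through all of $K^2$. Therefore
\[ h_l\zeta_l=0\qquad\text{and}\qquad g_l\zeta_l+h_l\tau_l=0, \]
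which forces $h_l=0$. Thus $\lambda$ annihilates all $\chi X_l^{q-1}$ as well
as all $X_l^q$, and $\lambda=0$ by the claim.

We conclude that $\dim\Lambda\leq2|O|=2c+2$. Together with \eqref{eq:Lambda},
this gives $b-d\leq3c+2$.
\end{proof}

\subsection{Bounds on the cost}

Define a nondecreasing function $R$ on the nonnegative integers by
\[
R(b):=\begin{cases}
b&\text{if }b\leq d,\\
d+\lfloor(b-d)/3\rfloor&\text{if }d\leq b\leq2d,\\
d+\lfloor d/3\rfloor&\text{if }b\geq2d.
\end{cases}
\]

\begin{prop}\label{prop:Cost}
Let $B$ be a nonempty subset of a class, and let $A\subseteq V\setminus B$.
Let $b$ be the number of edges that join $B$ to vertices of $A$ outside that
class.
\begin{enumerate}
\item We have $\cost(B\mid A)\leq d-R(b)$.
\item Suppose that $|B|=1$. Then
$\cost(B\mid A)\leq d-\lceil\min\{b,d\}/3\rceil$, and if $A$ meets the class
of $B$, then $\cost(B\mid A)\leq-\lceil\min\{b,d\}/3\rceil$.
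\end{enumerate}
\end{prop}

\begin{proof}
Let $t$ be the common value of $u_v$ for $v\in B$. Every field below arises
from $L_A$ by adjoining whole vectors $x_v$ or $t$, and is therefore
$S_d$-stable.

For (2), first adjoin $t$. This adds at most $d$ to the transcendence degree,
and nothing if $A$ meets the class. Then apply Corollary~\ref{cor:Pinned}.

For (1), suppose first that $b\leq d$. After all $x_v$ with $v\in B$ have been
adjoined, $t$ satisfies $b$ linear equations, which are independent by
Lemma~\ref{lm:Powers}. So the cost is at most $d-b$.

Now let $b>d$. By ignoring edges we may assume that $b\leq2d$. List $B$ as
$v_1,v_2,\ldots$ in such a way that the numbers $D_j$ of these edges at $v_j$
are nonincreasing. Let $i$ be minimal with $b':=D_1+\cdots+D_i\geq d$, and put
$D':=b'-D_i$. Either $D'=0$, or $D_i\leq D_1\leq D'<d$. Adjoin
$x_{v_1},\ldots,x_{v_{i-1}}$, each of which adds at most $d$. By
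Proposition~\ref{prop:Free}, the pair $(x_{v_i},t)$ then adds at most
$d-\lfloor(b'-d)/3\rfloor$. For $j>i$ we have $D_j\leq b-b'\leq d$, so by
Corollary~\ref{cor:Pinned} the vector $x_{v_j}$ adds at most
$d-\lceil D_j/3\rceil$. Altogether,
\[
\cost(B\mid A)\leq-\lfloor(b'-d)/3\rfloor-\sum_{j>i}\lceil D_j/3\rceil
\leq-\lfloor(b-d)/3\rfloor=d-R(b).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:Trees}}\label{sec:Trees}

\subsection{Ordering a multigraph}

Given an ordering $v_1,\ldots,v_N$ of the vertices of a loopless multigraph,
the {\em back degree} $b_i$ is the number of edges between $v_i$ and
$\{v_1,\ldots,v_{i-1}\}$. The next lemma uses the ordering of Nagamochi and
Ibaraki \cite{NI92}.

\begin{lm}\label{lm:Order}
Let $\gamma\geq1$, and consider a loopless multigraph with $N$ vertices and
$\gamma(N-1)$ edges in which every nonempty vertex set $I$ spans at most
$\gamma(|I|-1)$ edges. It has an ordering such that, for every $k\geq1$, the
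number $n_k$ of vertices of back degree at least $k$ satisfies
\[ n_k\geq(N-1)\Bigl(1-\frac{k-1}{\gamma}\Bigr). \]
\end{lm}

\begin{proof}
Choose each $v_i$, among the remaining vertices, to have as many edges as
possible to $\{v_1,\ldots,v_{i-1}\}$. Fix $k$, and cut the ordering into
intervals by starting a new interval at each vertex of back degree less than
$k$. There are $N-n_k$ intervals, so together they span at most $\gamma n_k$
edges.

At each vertex, sort the edges to earlier vertices by the position of their
earlier end, and mark the first $k-1$ of them, or all of them if there are
fewer. This marks at most $(k-1)(N-1)$ edges. If $v_av_j$ with $a<j$ is
unmarked, then $v_j$ has at least $k$ edges to $\{v_1,\ldots,v_a\}$. By the
choice of the ordering, $b_i\geq k$ for all $a<i\leq j$, so the edge lies
within an interval. Hence $\gamma(N-1)\leq(k-1)(N-1)+\gamma n_k$.
\end{proof}

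\subsection{Adding one class at a time}

\begin{proof}[Proof of Theorem~\ref{thm:Trees}]
Conjecture~\ref{conj:KP} holds for $d\leq2$ by \cite{KP14}, so let $d\geq3$.
Put $\gamma:=3d+2$ and $a:=\lfloor d/3\rfloor\geq1$. Suppose that there are at
least two classes. Contract each class to a vertex and delete the loops. The
resulting multigraph still has $\gamma$ edge-disjoint spanning trees. We can
therefore choose an inclusion-wise minimal set of $N\geq2$ classes that spans
at least $\gamma(N-1)$ edges. Keep exactly $\gamma(N-1)$ of these edges. By
minimality, Lemma~\ref{lm:Order} applies.

Add the $N$ classes in the order given by that lemma. By Lemma~\ref{lm:Total}
and Proposition~\ref{prop:Cost}(1), we have
$d+1\leq\sum_i(d-R(b_i))$, that is,
\begin{equation}\label{eq:Deficit}
\sum_{i=1}^NR(b_i)<d(N-1).
\end{equation}
On the other hand, $R(b)$ counts the elements not exceeding $b$ in the set
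$J:=[d]\cup\{d+3,d+6,\ldots,d+3a\}$. So
\[
\sum_{i=1}^NR(b_i)=\sum_{k\in J}n_k
\geq(N-1)\Bigl(d+a-\frac1\gamma\sum_{k\in J}(k-1)\Bigr).
\]
Finally,
\[ \frac1a\sum_{k\in J}(k-1)=\frac{d(d-1)}{2a}+d+\frac{3a+1}{2} \]
equals $3d-1$, $3d$ or $3d+1+1/a$ according as $d$ equals $3a$, $3a+1$ or
$3a+2$. In each case it is at most $\gamma$, which contradicts
\eqref{eq:Deficit}. Hence there is only one class.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Main}

Adding vertices one at a time is wasteful, because early vertices have few
earlier neighbours. We will instead add most vertices of the small classes in
a single step, at an average cost of $O(\sqrt d)$ each. A proportion
$O(1/\sqrt d)$ of them is held back until the end, where each has cost close
to $-d/3$.

Until the last paragraph of this section we assume that $d\geq84^2$, and we
set
\[
m:=\lfloor\sqrt d\rfloor,\qquad r:=m-1,\qquad
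\delta:=\frac{28}{\sqrt d}\leq\frac13,\qquad
k:=\Bigl\lceil\frac{2d}{1-\delta}\Bigr\rceil.
\]
Then $k\leq3d$. Since $1/(1-\delta)\leq1+3\delta/2$, we also have
$k\leq2d+84\sqrt d+1$.

\subsection{A degeneration}

Let $P,Y_0\subseteq V$ be disjoint, and let $\theta:V\to\ZZ/2m\ZZ$ be a
labelling. For $v\in Y_0$ and $i\in[m-1]$, we say that a neighbour $w$ of $v$
has {\em type $i$ for $v$} if
\[
w\in Y_0\text{ and }\theta(v)-\theta(w)\equiv i\pmod{2m},
\qquad\text{or}\qquad
w\in P\text{ and }\theta(v)-\theta(w)\equiv i\pmod{m}.
\]
The other neighbours have no type. Take bins numbered $2,\ldots,m-1$, each
with room for $r$ vertices, where bin $i$ accepts the types $i-1$ and $i$. Let
$\rho_v$ be the largest number of neighbours of $v$ that can be placed in
these bins.

\begin{lm}\label{lm:Degeneration}
We have $\cost(Y_0\mid P)\leq\sum_{v\in Y_0}(d-\rho_v)$.
\end{lm}

\begin{proof}
Let $M$ be the part of the coefficient matrix of \eqref{eq:Flex} with rows
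indexed by the edges within $P\cup Y_0$ and columns indexed by
$Y_0\times[d]$. Over $L_P(x_v:v\in Y_0)$, the tuple $(u_v)_{v\in Y_0}$
satisfies an inhomogeneous linear system with matrix $M$. So
$\cost(Y_0\mid P)\leq d|Y_0|-\rk M$, and it suffices to show that
$\rk M\geq\sum_v\rho_v$.

We use only $m^2\leq d$ of the coordinates, and we name them $(\beta,a)$ with
$0\leq\beta<m$ and $0\leq a\leq r$. Define
\[
\xi_w^\beta:=\begin{cases}
2&\text{if }w\in P,\\
1&\text{if }w\in Y_0\text{ and }\theta(w)-\beta\in\{2,\ldots,m+1\}
\text{ modulo }2m,\\
0&\text{for all other }w\in Y_0.
\end{cases}
\]
For $a\geq1$, let $y_{w\beta a}$ be a new indeterminate if $\theta(w)$ is
congruent to $\beta$ or $\beta+1$ modulo $m$, and zero otherwise. With one more
indeterminate $\epsilon$, specialise
\[
x_{w,(\beta,0)}:=\xi_w^\beta,\qquad
x_{w,(\beta,a)}:=\xi_w^\beta+\epsilon y_{w\beta a}\quad(a\geq1).
\]

Fix $v\in Y_0$, a bin $i\in\{2,\ldots,m-1\}$, and $a\in[r]$. Let
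$\beta\equiv\theta(v)-i\pmod m$, so that $y_{v\beta a}=0$. Subtract column
$(v,(\beta,0))$ from column $(v,(\beta,a))$, divide by $q\epsilon$, and set
$\epsilon=0$. The resulting vector is supported on the edges at $v$, and its
entry at $vw$ is
\[ \pm(\xi_v^\beta-\xi_w^\beta)^{q-1}y_{w\beta a}. \]
Let $M'$ be the matrix formed by these vectors, for all $v$, $i$ and $a$. Then
$\rk M\geq\rk M'$.

We claim that the displayed entry is nonzero precisely when $w$ has type $i-1$
or $i$ for $v$. For $w\in P$ this is clear, as $\xi_w^\beta\neq\xi_v^\beta$.
For $w\in Y_0$ we compute modulo $2m$. We have $y_{w\beta a}\neq0$ in two
cases: $\theta(w)-\beta\in\{0,1\}$, where $\xi_w^\beta=0$, and
$\theta(w)-\beta\in\{m,m+1\}$, where $\xi_w^\beta=1$. Furthermore, either
$\theta(v)-\beta=i$ and $\xi_v^\beta=1$, or $\theta(v)-\beta=i+m$ and
$\xi_v^\beta=0$. Since $q\geq2$, the entry vanishes when
$\xi_v^\beta=\xi_w^\beta$. The cases that remain are exactly those with
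$\theta(v)-\theta(w)\in\{i-1,i\}$, as claimed.

For an edge $vw$ within $Y_0$, at most one of $\pm(\theta(v)-\theta(w))$ lies
in $[m-1]$ modulo $2m$. So columns of $M'$ that belong to different vertices
have disjoint supports. In the columns that belong to $v$, the nonzero entries
are nonzero rational multiples of distinct indeterminates. The rank of these
columns is therefore the size of a largest matching in their pattern of
nonzero entries, which is $\rho_v$.
\end{proof}

\subsection{Filling the bins}

\begin{lm}\label{lm:Bins}
Suppose that $k$ items independently receive one type or none, and that each
item receives each type in $[m-1]$ with probability at least $r/k$. Then the
largest number $\rho$ of items that can be placed in the bins satisfies
$\EE\rho\geq d-7\sqrt d$.
\end{lm}

\begin{proof}
By erasing types at random, we may assume that all these probabilities equal
$r/k$. Extend the items to an infinite independent sequence with the same
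distribution, and use the first $N$ of them, where $N$ is an independent
Poisson variable with mean $k$. This increases $\EE\rho$ by at most
$\EE\max\{N-k,0\}\leq\sqrt k/2\leq\sqrt d$. The numbers $Z_i$ of items of type
$i$ are now independent Poisson variables with mean $r$.

Fill the bins in increasing order, starting with $Q_1:=0$. Bin $i$ first
receives $Q_{i-1}\leq r$ items of type $i-1$ that were set aside, and then as
many items of type $i$ as possible. With $W_i:=Q_{i-1}+Z_i-r$, it is left with
$H_i:=\max\{-W_i,0\}$ empty places. We set aside
$Q_i:=\min\{\max\{W_i,0\},r\}$ of the remaining items of type $i$. In each of
the cases $W_i<0$, $0\leq W_i\leq r$ and $W_i>r$ we have
\[ (r-Q_i)^2+2rH_i\leq(r-W_i)^2. \]
Since $Z_i$ is independent of $Q_{i-1}$ and has mean and variance $r$, the
right-hand side has expectation $\EE(r-Q_{i-1})^2+r$. Summing over
$i=2,\ldots,m-1$ gives $2r\sum_i\EE H_i\leq r^2+(m-2)r$, so that
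$\sum_i\EE H_i\leq m$. As $d\leq m^2+2m$, we conclude that
\[
d-\EE\rho\leq m^2+2m-(m-2)(m-1)+m+\sqrt d\leq7\sqrt d.\qedhere
\]
\end{proof}

\subsection{A random ordering}

\begin{prop}\label{prop:Large}
If $d\geq84^2$ and $G$ is $(k+8)$-connected, then there is only one class.
\end{prop}

\begin{proof}
Suppose that there are at least two. Call a class {\em large} if it has at
least $9$ vertices, and let $Y$ be the union of the other classes. Every
$v\in Y$ has at least $k$ neighbours outside its class, and we select $k$ of
them.

Give each vertex a uniform {\em time} in $[0,1]$ and a uniform label
$\theta\in\ZZ/2m\ZZ$, and declare it {\em late} with probability $\delta$. All
these choices are independent. Let $Y_1$ be the set of late vertices in $Y$,
and put $Y_0:=Y\setminus Y_1$. Let $P$ be the set of vertices in large classes
with time less than $1/2$. We build $V$ by adding
\begin{enumerate}
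\item the vertices of $P$, one by one in order of time;
\item the set $Y_0$, in a single step;
\item the remaining vertices of the large classes, one by one in order of
time; and
\item the vertices of $Y_1$, one by one in any order.
\end{enumerate}
By Lemma~\ref{lm:Total}, the total cost is always positive. We will show that
its expectation is at most $0$.

\smallskip
{\em The large classes.} Let $B$ be a large class. For $v\in B$, let $D_v$ be
the number of neighbours of $v$ outside $B$, and let $b_v$ be the number of
these that precede $v$. By Proposition~\ref{prop:Cost}(2), the vertices of $B$
together cost at most
\[ d-\sum_{v\in B}\lceil\min\{b_v,d\}/3\rceil. \]
A neighbour in another large class precedes $v$ with probability $1/2$, and a
neighbour in $Y$ does so with probability $(1-\delta)/2$. Considering either
one neighbour or $\min\{D_v,d\}$ neighbours, we find
\[
\EE\lceil\min\{b_v,d\}/3\rceil\geq\frac{1-\delta}{2}\,\omega_v,
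\qquad\text{where }
\omega_v:=\max\bigl\{\min\{D_v,1\},\ \min\{D_v,d\}/3\bigr\}.
\]

We claim that $\sum_{v\in B}\omega_v\geq k$. If $|B|\geq k$, then at least $k$
vertices of $B$ have $D_v\geq1$, since otherwise these vertices would separate
the rest of $B$ from the nonempty set $V\setminus B$. If $|B|<k$, then
$D_v\geq k+9-|B|\geq10$ for all $v\in B$, so that $\omega_v\geq3$. In this
case either all $D_v$ are at least $d$, and the sum is at least $9\cdot d/3$;
or some $D_v$ is less than $d$, so that $|B|>k-d\geq d$ and the sum is again
at least $3d$. As $k\leq3d$, the claim follows.

Since $(1-\delta)k/2\geq d$, the expected cost of $B$ is at most $0$.

\smallskip
{\em The set $Y_0$.} By Lemma~\ref{lm:Degeneration}, we may account for step
(2) by charging $d-\rho_v$ to each $v\in Y_0$. Fix $v\in Y$, and condition on
$\theta(v)$ and on $v$ not being late. The $k$ selected neighbours then
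receive their types independently. Each type has probability
$(1-\delta)/(2m)$ for a neighbour in $Y$, and $1/(2m)$ for a neighbour in a
large class. Since $k(1-\delta)/(2m)\geq d/m\geq r$, Lemma~\ref{lm:Bins} shows
that the expected charge is at most $7\sqrt d$.

\smallskip
{\em The set $Y_1$.} Fix $v\in Y$, and condition on $v$ being late. Let $Z$ be
the number of its selected neighbours that are not late. All of these precede
$v$, so $v$ costs at most $d-R(Z)$ by Proposition~\ref{prop:Cost}(1). The
variable $Z$ has mean $k(1-\delta)\geq2d$ and variance at most
$k\delta\leq d$. Hence $\EE\min\{Z,2d\}\geq2d-\sqrt d/2$. The definition of
$R$ gives $R(b)\geq\frac23(\min\{b,2d\}-1)$ for all $b$. So the expected cost
of $v$ is at most
\[ -\frac d3+\frac{\sqrt d}{3}+\frac23\leq-\frac d4. \]

\smallskip
Each $v\in Y$ thus contributes at most $7\sqrt d-\delta d/4=0$ in expectation.
The expected total cost is therefore at most $0$, a contradiction.
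\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $d\geq84^2$, then $k+8\leq2d+85\sqrt d$, and $G$ is rigid by
Proposition~\ref{prop:Large}. If $d<84^2$, then $2d+340\sqrt d\geq6d+4$. In
that case $G$ is $(6d+4)$-edge-connected, and hence rigid by
Theorem~\ref{thm:Trees}.
\end{proof}

\end{document}
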